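\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lloc}[1]{\mathrm{L}^{#1}_{\mathrm{loc}}}
\newcommand{\fd}{\overset{f.d.}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf A short proof of the stable limit theorem for additive functionals of one-dimensional diffusions}
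\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'ethencourt gave explicit conditions under which an additive functional of a positive recurrent diffusion on the line has $\alpha$-stable fluctuations, $\alpha\in(0,2]$. We give a short proof of his theorem, including the two critical cases and all the constants. One martingale and one application of Gronwall's lemma serve in every regime. The argument needs no time change, local time, excursion theory, spectral theory or martingale central limit theorem. It also removes a continuity assumption in the Gaussian cases.
\end{abstract}

\noindent
2020 \textit{Mathematics Subject Classification:} 60J60, 60F05.

\noindent
\textit{Keywords and phrases: One-dimensional diffusions, Additive functionals, Stable processes, Feynman--Kac martingale, Quasi-derivative.}

\section{Introduction and main result}

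Let $(B_t)_{t\geq0}$ be a Brownian motion in a filtration $(\mathcal F_t)_{t\geq0}$, and let $(X_t)_{t\geq0}$ be an adapted solution of
\begin{equation}\label{SDE}
X_t=\int_0^t b(X_s)\dr s+\int_0^t\sigma(X_s)\dr B_s .
\end{equation}

\begin{assumption}\label{A1}
The coefficients $b:\R\to\R$ and $\sigma:\R\to(0,\infty)$ are continuous, and the diffusion \eqref{SDE} is positive Harris recurrent.
\end{assumption}

\noindent
The scale function and the density of the speed measure are
$$\sca(x)=\int_0^x\exp\Big(-2\int_0^y \frac{b(z)}{\sigma^2(z)}\dr z\Big)\dr y,\qquad m=\frac1{\sigma^2\sca'} .$$
We use the following textbook consequences of Assumption \ref{A1}, see \cite[Chapter 23]{Kal}: $\sca$ is a bijection of $\R$, the integral $\kappa^{-1}=\int_\R m$ is finite, and $X_t$ converges in law as $t\to\infty$ to the invariant probability measure $\mu(\dr x)=\kappa m(x)\dr x$.

\medskip
The subject of this paper is the behavior in large time of $\int_0^tf(X_s)\dr s$, for the class of functions $f$ introduced by B\'ethencourt \cite{Bet}. As usual, a positive function $\ell$ is called slowly varying when $\ell(cx)/\ell(x)\to1$ as $x\to\infty$ for each $c>0$.

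\begin{assumption}\label{A2}
The function $f$ is Borel and locally bounded, and $\mu(f)=0$ whenever $f\in\mathrm L^1(\mu)$. For some $\alpha>0$, some continuous slowly varying $\ell:[0,\infty)\to(0,\infty)$ and some real numbers $f_+,f_-$, not both zero,
$$\lim_{x\to\pm\infty}\frac{|\sca(x)|^{2-1/\alpha}\,\ell(|\sca(x)|)\,f(x)}{[\sigma(x)\sca'(x)]^{2}}=f_\pm .$$
\end{assumption}

\noindent
One more hypothesis is made when $\alpha=1$.

\begin{assumption}\label{A3}
For some $\lambda>0$, we have $\mu(|\sca|^\lambda)<\infty$.
\end{assumption}

For $\eps\in(0,1)$, put $\rho_\eps=\int_1^{1/\eps}\big(\int_x^\infty\frac{\dr y}{y^{3/2}\ell(y)}\big)^2\dr x$, and let $\rho=\lim_{\eps\to0}\rho_\eps\in(0,\infty]$. The scale $\sigma_\alpha>0$ of the limit is given by:
\begin{itemize}[leftmargin=*]
\item $\sigma_\alpha^2=4\kappa\int_\R\sca'(x)\big(\int_x^\infty f(y)m(y)\dr y\big)^2\dr x$ if $\alpha>2$, or if $\alpha=2$ and $\rho<\infty$;
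\item $\sigma_2^2=4\kappa(f_+^2+f_-^2)$ if $\alpha=2$ and $\rho=\infty$;
\item $\sigma_\alpha^\alpha=\kappa C_\alpha(|f_+|^\alpha+|f_-|^\alpha)$ if $\alpha<2$, where $C_\alpha=\frac{2^{\alpha-2}\pi}{\alpha\sin(\alpha\pi/2)}\big(\frac{\alpha^\alpha}{\Gamma(\alpha)}\big)^2$.
\end{itemize}
Let $\gamma$ be Euler's constant and agree that $0\log0=0$. For real $\xi\neq0$ and $\alpha\in(0,2)\setminus\{1\}$, set
\begin{align*}
z_\alpha(\xi)&=1-i\,\frac{\sgn(f_+)|f_+|^\alpha+\sgn(f_-)|f_-|^\alpha}{|f_+|^\alpha+|f_-|^\alpha}\tan\Big(\frac{\alpha\pi}2\Big)\sgn(\xi),\\
z_1(\xi)&=1+\frac{2i\sgn(\xi)}{\pi(|f_+|+|f_-|)}\sum_{\pm}f_\pm\Big[\log\frac{\pi|\xi|}{2(|f_+|+|f_-|)}+2\gamma+\log2+\log|f_\pm|\Big].
\end{align*}
The arrow $\fd$ denotes convergence of finite-dimensional distributions as $\eps\to0$. We prove the following result, which is \cite[Theorem 5]{Bet}.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Denote by $W$ a Brownian motion and, for $\alpha<2$, by $S^{(\alpha)}$ the stable L\'evy process with $\E[\exp(i\xi S^{(\alpha)}_t)]=\exp(-t|\xi|^\alpha z_\alpha(\xi))$.
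\begin{enumerate}[label=(\roman*)]
\item When $\alpha>2$, or when $\alpha=2$ and $\rho<\infty$,
$$\Big(\eps^{1/2}\int_0^{t/\eps}f(X_s)\dr s\Big)_{t\geq0}\fd(\sigma_\alpha W_t)_{t\geq0}.$$
\item When $\alpha=2$ and $\rho=\infty$,
$$\Big((\eps/\rho_\eps)^{1/2}\int_0^{t/\eps}f(X_s)\dr s\Big)_{t\geq0}\fd(\sigma_2W_t)_{t\geq0}.$$
\item When $\alpha\in(0,2)\setminus\{1\}$,
$$\Big(\eps^{1/\alpha}\ell(1/\eps)\int_0^{t/\eps}f(X_s)\dr s\Big)_{t\geq0}\fd(\sigma_\alpha S^{(\alpha)}_t)_{t\geq0}.$$
\item When $\alpha=1$ and Assumption \ref{A3} holds, there are real numbers $\xi_\eps$ such that
$$\Big(\eps\,\ell(1/\eps)\int_0^{t/\eps}f(X_s)\dr s-\xi_\eps t\Big)_{t\geq0}\fd(\sigma_1S^{(1)}_t)_{t\geq0}
\quad\text{and}\quad
\frac{\xi_\eps}{\ell(1/\eps)\zeta_\eps}\longrightarrow\kappa(f_++f_-).$$
Here $\zeta_\eps=-\int_{1/\eps}^\infty\frac{\dr x}{x\ell(x)}$ if $f\in\mathrm L^1(\mu)$, and $\zeta_\eps=\int_1^{1/\eps}\frac{\dr x}{x\ell(x)}$ if not.
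\end{enumerate}
\end{theorem}

\begin{remark}\label{reading}
The statement differs from that of \cite{Bet} in three places. We do not ask $f$ to be continuous when $\alpha\geq2$. We have corrected a misprint in the denominator of $z_\alpha$. Finally, the estimate $\xi_\eps\sim\kappa(f_++f_-)\ell(1/\eps)\zeta_\eps$ is written as the limit of a ratio. This is the same assertion when $f_++f_-\neq0$. When $f_++f_-=0$, it cannot be strengthened to $\xi_\eps=0$, see Section \ref{applications}.
\end{remark}

The idea of the proof is as follows. Let $F^\eps$ be the rescaled functional, let $\Psi$ be the characteristic exponent that we expect in the limit, and let $Y^\eps_t=\eps\,\sca(X_{t/\eps})$. By It\^o's formula,
$$u_\eps(Y^\eps_t)\exp\big(i\xi F^\eps_t+\Psi(\xi)t\big)$$
is a local martingale as soon as $u_\eps$ solves a linear equation $u_\eps''+V_\eps u_\eps=0$. At a fixed time $Y^\eps_t$ is close to $0$, and up to that time it is unlikely to leave a large compact set. It is therefore enough to find solutions $u_\eps$ that converge \emph{locally} uniformly to a bounded function $u$ with $u(0)=1$. In particular, no condition at infinity is put on $u_\eps$, and there is no eigenvalue to construct or estimate. We solve a Cauchy problem and pass to the limit by Gronwall's lemma. The function $u$ is given by a Bessel function when $\alpha<2$, and is the constant $1$ when $\alpha\geq2$.

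\subsection*{References}

The only earlier proof of the whole of Theorem \ref{main} that we know is that of \cite{Bet}, which develops a method of Fournier and Tardif \cite{FT}. For $\alpha<2$, the diffusion is written there as a time-changed Brownian motion, and the convergence of the clock and of the functional comes from the regularity of Brownian local times. The limit is constructed in three ways, for $\alpha<1$, $\alpha=1$ and $\alpha>1$, and its law is deduced from a formula of Biane and Yor \cite{BY}. For $\alpha\geq2$, a second argument uses the Poisson equation and the martingale central limit theorem, with a further analysis of local times in the critical case. That approach gives a pathwise representation of the stable limit, which ours does not. In exchange, we need none of these steps. Beyond basic stochastic calculus and the facts recalled after Assumption \ref{A1}, we quote only Karamata's theorem and its standard companions, and classical formulas for the Bessel function $K_\alpha$.

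\medskip
For the time spent on a half-line, stable limits were obtained earlier by Kasahara and Watanabe \cite{KW}, also by a time change. Two ideas used below appear in their work, for monotone primitives: the object to control is a locally square integrable primitive of the integrand, and a Gaussian part arises when its square concentrates at the origin. Yamato and Yano \cite{YY} treat diffusions that jump from the origin, by means of excursion theory and Kotani's extension \cite{Kot} of Krein's correspondence. The renormalized derivative in Lemma \ref{bessel} is a version of the one in their modified Neumann boundary condition. Related conditions on primitives are used for null recurrent processes by Berger, B\'ethencourt and Tardif \cite{BBT}.

\medskip
Studying an additive functional through a Sturm--Liouville equation goes back to Kac \cite{Kac}. For a kinetic Fokker--Planck equation, Lebeau and Puel \cite{LP} obtain the stable limit by constructing an eigenpair of the Fourier transformed operator and finding the asymptotics of the eigenvalue; see also Bouin and Mouhot \cite{BM}. Our equation \eqref{ode} is of the same kind, with the eigenvalue replaced by its limit. Taillefumier and \v Zitkovi\'c \cite{TZ} use fundamental solutions to prove convergence of nondecreasing functionals to subordinators.

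\medskip
The first order system in Lemma \ref{gronwall} is the quasi-derivative regularization used by Savchuk and Shkalikov \cite{SS} to approximate Sturm--Liouville operators with singular potentials. The corrector of Subsection \ref{diffusive} is in the spirit of the perturbed test functions of Papanicolaou, Stroock and Varadhan \cite{PSV}. Our contribution is to observe that, after localization, this elementary stability property of the Cauchy problem gives all of Theorem \ref{main}.

\subsection*{Plan of the paper}

Section \ref{preliminaries} is deterministic: it lists the facts on slow variation that we need and proves two lemmas on differential equations. Theorem \ref{main} is proved in Section \ref{proofs}. Section \ref{applications} illustrates Remark \ref{reading} with two examples.

\subsection*{Notations}

Unless another variable is indicated, limits are taken as $\eps\to0$, and bounds involving $\eps$ are meant for $\eps$ small enough. The spaces $\Lloc1$ and $\Lloc2$ consist of complex functions on $\R$, with the Lebesgue measure. Complex powers and logarithms are principal values.

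\section{Preliminaries}\label{preliminaries}

\subsection{Slowly varying functions}

Let $L$ be a continuous slowly varying function on $[1,\infty)$ and let $r>0$. The following hold as $x\to\infty$, see \cite[Proposition 1.3.6, Theorem 1.5.3 and Propositions 1.5.8--1.5.10]{BGT}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} $x^{-r}L(x)\to0$ and $\sup_{1\leq y\leq x}y^rL(y)\sim x^rL(x)$.
\item\label{K2} $\int_1^xy^{r-1}L(y)\dr y\sim x^rL(x)/r$ and $\int_x^\infty y^{-r-1}L(y)\dr y\sim x^{-r}L(x)/r$.
\item\label{K3} The function $\int_1^xL(y)\frac{\dr y}y$ is slowly varying, and its ratio to $L(x)$ tends to infinity. The same is true of $\int_x^\infty L(y)\frac{\dr y}y$ if this integral is finite.
\end{enumerate}
We also integrate asymptotic relations in the usual way. If $g>0$ and $h$ are locally integrable and $h/g\to c\in\R$ at infinity, then $\int_x^\infty h/\int_x^\infty g\to c$ if $\int_1^\infty g<\infty$, and $\int_1^xh/\int_1^xg\to c$ otherwise. The value $c=0$ is allowed.

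\subsection{Linear differential equations}

Let $V:\R\to\mathbb C$ be Borel and locally bounded. By a solution of $u''+Vu=0$ we mean a $C^1$ function on $\R$ such that $u'(y)=u'(0)-\int_0^yVu$. There is one for each choice of $u(0)$ and $u'(0)$. Our potentials will become singular at the origin as $\eps\to0$, and the next lemma deals with this.

\begin{lemma}\label{gronwall}
Let $V_\eps$ be Borel and locally bounded, let $k_\eps$ be locally Lipschitz, and let $k\in\Lloc2$. Assume that
\begin{equation}\label{hyp}
k_\eps\to k\qquad\text{and}\qquad V_\eps-k_\eps'+k_\eps^2\to k^2\qquad\text{in }\Lloc1 .
\end{equation}
Let $u,v$ be locally absolutely continuous functions on $\R$ such that, almost everywhere,
\begin{equation}\label{system}
u'=v-ku,\qquad v'=kv-k^2u .
\end{equation}
Then $u$ is the locally uniform limit of solutions $u_\eps$ of $u_\eps''+V_\eps u_\eps=0$.
\end{lemma}

\begin{proof}
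Let $u_\eps$ be the solution for which the vector $Z_\eps=(u_\eps,\,u_\eps'+k_\eps u_\eps)$ agrees with $Z=(u,v)$ at $0$. Then $Z_\eps'=A_\eps Z_\eps$ and $Z'=AZ$ almost everywhere, with
$$A_\eps=\begin{pmatrix}-k_\eps&1\\-(V_\eps-k_\eps'+k_\eps^2)&k_\eps\end{pmatrix},\qquad A=\begin{pmatrix}-k&1\\-k^2&k\end{pmatrix}.$$
By \eqref{hyp}, $A_\eps\to A$ in $\Lloc1$. Since $(Z_\eps-Z)'=A_\eps(Z_\eps-Z)+(A_\eps-A)Z$, Gronwall's lemma gives, for every $R>0$,
\[
\sup_{[-R,R]}|Z_\eps-Z|\leq\Big(\sup_{[-R,R]}|Z|\Big)\Big(\int_{-R}^R\|A_\eps-A\|\Big)\exp\Big(\int_{-R}^R\|A_\eps\|\Big)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Stable exponents}

Fix $\alpha\in(0,2)$ and put $\beta=1/\alpha-1>-1/2$. For $y>0$ and $\theta\in\R$, define
\begin{align*}
\omega(y)&=y^\beta/\beta,&\Lambda(\theta)&=C_\alpha|\theta|^\alpha\big(1-i\tan(\alpha\pi/2)\sgn(\theta)\big)&&\text{if }\alpha\neq1,\\
\omega(y)&=\log y,&\Lambda(\theta)&=\tfrac\pi2|\theta|+i\theta\big(\log(2|\theta|)+2\gamma\big)&&\text{if }\alpha=1.
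\end{align*}
In both cases $\omega'(y)=y^{1/\alpha-2}$, and $\omega$ is square integrable near $0$.

\begin{lemma}\label{bessel}
For each $\theta\in\R$, the equation $U''+2i\theta\omega'U=0$ has a bounded solution $U_\theta$ on $(0,\infty)$ such that
$$U_\theta(y)\to1\qquad\text{and}\qquad U_\theta'(y)+2i\theta\omega(y)U_\theta(y)\to-2\Lambda(\theta)\qquad\text{as }y\downarrow0 .$$
\end{lemma}

\begin{proof}
We take $U_0=1$ and now assume $\theta\neq0$. Let $G(w)=\frac2{\Gamma(\alpha)}w^{\alpha/2}K_\alpha(2\sqrt w)$, where $K_\alpha$ is the modified Bessel function. In terms of $G$, the classical formulas \cite[\S\S10.25, 10.27, 10.29--10.31]{DLMF} read as follows. We have $wG''+(1-\alpha)G'=G$. Along the imaginary axis, $G$ tends to $0$ at infinity and to $1$ at the origin. Moreover,
\begin{align*}
G(w)&=\sum_{n\geq0}\frac{\Gamma(1-\alpha)}{n!}\Big(\frac{w^n}{\Gamma(n+1-\alpha)}-\frac{w^{n+\alpha}}{\Gamma(n+1+\alpha)}\Big)&&\text{if }\alpha\neq1,\\
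G'(w)&=-2K_0(2\sqrt w)=\log w+2\gamma+o(1)\quad\text{as }w\to0&&\text{if }\alpha=1.
\end{align*}
Set $U_\theta(y)=G(w)$ with $w=-2i\theta\alpha^2y^{1/\alpha}$. This function is bounded and tends to $1$ at $0$, and
$$U_\theta'=\frac{wG'(w)}{\alpha y},\qquad U_\theta''=\frac{w}{\alpha^2y^2}\big(wG''(w)+(1-\alpha)G'(w)\big)=-2i\theta\omega'U_\theta .$$
As $y\downarrow0$, the expansions above yield
$$U_\theta'(y)+2i\theta\omega(y)=
\begin{cases}
-\dfrac{\Gamma(1-\alpha)}{\alpha\Gamma(\alpha)}(-2i\theta\alpha^2)^\alpha+O(y^{2/\alpha-1}+y^{1/\alpha})&\text{if }\alpha\neq1,\\[3mm]
-2i\theta\big(\log(-2i\theta)+2\gamma\big)+o(1)&\text{if }\alpha=1.
\end{cases}$$
The right-hand side tends to $-2\Lambda(\theta)$, because $\arg(-i\theta)=-\frac\pi2\sgn(\theta)$ and, for $\alpha\neq1$, the reflection formula gives $\Gamma(1-\alpha)\cos(\alpha\pi/2)=\pi/[2\Gamma(\alpha)\sin(\alpha\pi/2)]$. Integrating, we find $U_\theta(y)-1=O(y+y|\omega(y)|)$. Since $\beta>-1/2$, it follows that $\omega(y)(U_\theta(y)-1)\to0$, which finishes the proof.
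\end{proof}

\section{Main proofs}\label{proofs}

Assumptions \ref{A1} and \ref{A2} are in force throughout. Subsection \ref{scale} contains all the probability in the proof, and reduces the theorem to a property of a differential equation. This property is checked for $\alpha<2$ in Subsection \ref{levy} and for $\alpha\geq2$ in Subsection \ref{diffusive}.

\subsection{Natural scale and a convergence criterion}\label{scale}

Define $p=[\sigma\sca']^{-2}\circ\sca^{-1}$ and $\phi=p\cdot(f\circ\sca^{-1})$. The substitution $y=\sca(x)$ turns $p(y)\dr y$ into $m(x)\dr x$. Hence $\int_\R p=1/\kappa$, and $f\in\mathrm L^1(\mu)$ if and only if $\phi$ is integrable, in which case $\int_\R\phi=0$. The function $\phi$ is locally bounded, and
\begin{equation}\label{phi}
|y|^{2-1/\alpha}\ell(|y|)\phi(y)\longrightarrow f_\pm\qquad\text{as }y\to\pm\infty .
\end{equation}
In particular $\phi$ is integrable when $\alpha>1$.

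\medskip
Let $a_\eps$ be the factor in front of the integral in the relevant case of Theorem \ref{main}. We set
$$p_\eps(y)=\eps^{-1}p(y/\eps),\qquad\phi_\eps(y)=a_\eps\eps^{-2}\phi(y/\eps),$$
and we choose a constant $c_\eps$ and a primitive $q_\eps$ of $q_\eps':=\phi_\eps-c_\eps p_\eps$ as follows.
\begin{itemize}[leftmargin=*]
\item If $\alpha\neq1$, then $c_\eps=0$ and $q_\eps(y)=a_\eps\eps^{-1}\Phi(y/\eps)$, where $\Phi(y)=\int_0^y\phi$ for $\alpha<1$, and $\Phi(y)=\int_{-\infty}^y\phi=-\int_y^\infty\phi$ for $\alpha>1$.
\item If $\alpha=1$, then $c_\eps=\int_{-1}^1\phi_\eps\big/\int_{-1}^1p_\eps$, and $q_\eps$ is the primitive that vanishes at both $1$ and $-1$.
\end{itemize}
Consider the processes
$$Y^\eps_t=\eps\,\sca(X_{t/\eps}),\qquad F^\eps_t=a_\eps\int_0^{t/\eps}f(X_s)\dr s-c_\eps t .$$
Since $\dr\sca(X_t)=(\sigma\sca')(X_t)\dr B_t$, the process $Y^\eps$ is a continuous local martingale for $(\mathcal F_{t/\eps})_{t\geq0}$, started at $0$, with $\dr\langle Y^\eps\rangle_t=\eps(\sigma\sca')^2(X_{t/\eps})\dr t$. Therefore
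\begin{equation}\label{clock}
\dr t=p_\eps(Y^\eps_t)\,\dr\langle Y^\eps\rangle_t,\qquad\dr F^\eps_t=q_\eps'(Y^\eps_t)\,\dr\langle Y^\eps\rangle_t .
\end{equation}
Finally, let $h_\eps(y)=2\int_{-\infty}^yp_\eps-1/\kappa$, so that
\begin{equation}\label{h}
h_\eps'=2p_\eps,\qquad|h_\eps|\leq1/\kappa,\qquad h_\eps(y)\to\sgn(y)/\kappa\quad\text{for }y\neq0 .
\end{equation}

\begin{proposition}\label{criterion}
Let $\Psi:\R\to\mathbb C$. Suppose that, for each $\xi\in\R$, the equations
\begin{equation}\label{ode}
u_\eps''+V_\eps u_\eps=0,\qquad\text{where}\quad V_\eps=2i\xi q_\eps'+2\Psi(\xi)p_\eps,
\end{equation}
have solutions that converge locally uniformly to a bounded function $u$ with $u(0)=1$. Then, for all $0=t_0<\dots<t_n$ and $\theta_1,\dots,\theta_n\in\R$,
$$\E\Big[\exp\Big(i\sum_{j=1}^n\theta_j(F^\eps_{t_j}-F^\eps_{t_{j-1}})\Big)\Big]\longrightarrow\exp\Big(-\sum_{j=1}^n(t_j-t_{j-1})\Psi(\theta_j)\Big).$$
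In particular, $F^\eps\fd S$ if $S$ is a L\'evy process with $\E[e^{i\xi S_t}]=e^{-t\Psi(\xi)}$.
\end{proposition}

\begin{proof}
\textit{Step 1: localization.} Fix $R>0$ and let $T=\inf\{t\geq0:|Y^\eps_t|\geq R\}$. Put $H_\eps(y)=\int_0^yh_\eps$. By It\^o's formula and \eqref{clock}, $\E[H_\eps(Y^\eps_{t\wedge T})]=\E[t\wedge T]\leq t$. By \eqref{h}, $H_\eps(y)\to|y|/\kappa$ uniformly on $[-R,R]$. Thus
\begin{equation}\label{exit}
R\,\PP(T\leq t)\leq\E|Y^\eps_{t\wedge T}|\leq\kappa t+o(1).
\end{equation}

\noindent
\textit{Step 2: the martingale.} Fix $\xi$, and set $D^\eps_t=\exp(i\xi F^\eps_t+\Psi(\xi)t)$ and $M^\eps_t=u_\eps(Y^\eps_t)D^\eps_t$. Recall that It\^o's formula extends, by a monotone class argument, to the second primitives of locally bounded Borel functions. By \eqref{clock} and \eqref{ode},
$$\dr M^\eps_t=D^\eps_t\,u_\eps'(Y^\eps_t)\dr Y^\eps_t+\tfrac12D^\eps_t\,(u_\eps''+V_\eps u_\eps)(Y^\eps_t)\dr\langle Y^\eps\rangle_t=D^\eps_t\,u_\eps'(Y^\eps_t)\dr Y^\eps_t .$$
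The stopped process $(M^\eps_{t\wedge T})_{t\geq0}$ is bounded on bounded time intervals, so it is a martingale. Separating the events $\{T>t\}$ and $\{T\leq t\}$, we get
$$\E|M^\eps_{t\wedge T}-D^\eps_t|\leq e^{|\Psi(\xi)|t}\Big(\sup_{[-R,R]}|u_\eps-u|+\E|u(Y^\eps_t)-1|+(1+\|u\|_\infty)\PP(T\leq t)\Big).$$
The first term in parentheses tends to $0$ by hypothesis. So does the second: $u$ is bounded and continuous, and $Y^\eps_t\to0$ in probability because $X_{t/\eps}$ converges in law. With \eqref{exit}, we obtain
\begin{equation}\label{close}
\limsup_{\eps\to0}\E|M^\eps_{t\wedge T}-D^\eps_t|\leq e^{|\Psi(\xi)|t}(1+\|u\|_\infty)\frac{\kappa t}R .
\end{equation}

\noindent
\textit{Step 3: conclusion.} Let $0\leq s<t$, and let $N_\eps$ be $\mathcal F_{s/\eps}$-measurable with $|N_\eps|\leq1$. The martingale property gives $\E[N_\eps e^{-i\xi F^\eps_s}(M^\eps_{t\wedge T}-M^\eps_{s\wedge T})]=0$. We apply \eqref{close} at times $s$ and $t$ and let $R\to\infty$. This shows that $\E[N_\eps e^{-i\xi F^\eps_s}(D^\eps_t-D^\eps_s)]\to0$, that is,
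$$\E\big[N_\eps e^{i\xi(F^\eps_t-F^\eps_s)}\big]-e^{-(t-s)\Psi(\xi)}\E[N_\eps]\longrightarrow0 .$$
The result follows by induction on $n$, taking $(s,t,\xi)=(t_{n-1},t_n,\theta_n)$ and letting $N_\eps$ be the product of the first $n-1$ exponential factors.
\end{proof}

\subsection{The L\'evy regime}\label{levy}

Here $\alpha\in(0,2)$ and $a_\eps=\eps^{1/\alpha}\ell(1/\eps)$, and Assumption \ref{A3} holds if $\alpha=1$. Define $q\in\Lloc2$ by $q(\pm y)=\pm f_\pm\omega(y)$ for $y>0$.

\begin{lemma}\label{primitives}
We have $q_\eps\to q$ in $\Lloc2$. If $\alpha=1$, we also have
\begin{equation}\label{centering}
\frac{c_\eps}{\ell(1/\eps)\zeta_\eps}\longrightarrow\kappa(f_++f_-)\qquad\text{and}\qquad\ell(1/\eps)|\zeta_\eps|\longrightarrow\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi}, $\phi_\eps(y)\to q'(y)$ for every $y\neq0$. Fix $R>1$, and choose $\eta\in(1,3/2)$ such that $r=\eta+1/\alpha-2$ is positive. By \eqref{phi}, the local boundedness of $\phi$ and \ref{K1},
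$$\sup_{|y|\leq R}|y|^\eta|\phi_\eps(y)|=\eps^r\ell(1/\eps)\sup_{|x|\leq R/\eps}|x|^\eta|\phi(x)|\leq C\eps^r\ell(1/\eps)\sup_{1\leq x\leq R/\eps}\frac{x^r}{\ell(x)}=O(1).$$
So $Q_\eps(y)=\int_{\sgn(y)}^y\phi_\eps$ is bounded, for $0<|y|\leq R$, by a fixed multiple of the square integrable function $|y|^{1-\eta}$. Two applications of dominated convergence show that
\begin{equation}\label{Q}
Q_\eps(y)\longrightarrow q(y)-q(\sgn(y))\qquad\text{for each $y\neq0$, and in }\Lloc2 .
\end{equation}

\noindent
\textit{Case $\alpha\neq1$.} We have $q_\eps(y)=Q_\eps(y)+q_\eps(\sgn(y))$. By \eqref{phi} and \ref{K2},
$$q_\eps(\pm1)=\eps^\beta\ell(1/\eps)\Phi(\pm1/\eps)\longrightarrow\pm f_\pm/\beta=q(\pm1),$$
and the claim follows from \eqref{Q}.

\medskip\noindent
\textit{Case $\alpha=1$.} We have $\int_{-1}^1p_\eps\to1/\kappa$ and $\int_{-1}^1\phi_\eps=\ell(1/\eps)\int_{|x|\leq1/\eps}\phi$. By \eqref{phi}, $\phi$ is integrable exactly when $\int_1^\infty\frac{\dr x}{x\ell(x)}<\infty$, and then $\int_{|x|\leq1/\eps}\phi=-\int_{|x|>1/\eps}\phi$. Whether or not this is so, integrating \eqref{phi} gives $\zeta_\eps^{-1}\int_{|x|\leq1/\eps}\phi\to f_++f_-$. By \ref{K3}, $\ell(1/\eps)|\zeta_\eps|$ tends to infinity and varies slowly in $1/\eps$. This proves \eqref{centering}, and shows that $c_\eps\eps^\lambda\to0$ for every $\lambda>0$.

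We may take $\lambda<1/2$ in Assumption \ref{A3}. As $\int_\R|x|^\lambda p_\eps(x)\dr x=\eps^\lambda\mu(|\sca|^\lambda)/\kappa$, Markov's inequality gives
$$|q_\eps(y)-Q_\eps(y)|=\Big|c_\eps\int_{\sgn(y)}^yp_\eps\Big|\leq\frac{|c_\eps|\,\eps^\lambda\,\mu(|\sca|^\lambda)}{\kappa\,(1\wedge|y|)^{\lambda}} .$$
This tends to $0$ in $\Lloc2$. Since $q(\pm1)=0$, the claim again follows from \eqref{Q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(iii)-(iv)]
Fix $\xi\in\R$. With $V_\eps$ as in \eqref{ode}, we take
$$\Psi(\xi)=\kappa\big[\Lambda(\xi f_+)+\Lambda(\xi f_-)\big],\qquad k_\eps=2i\xi q_\eps+\Psi(\xi)h_\eps,\qquad k=2i\xi q+\kappa^{-1}\Psi(\xi)\sgn .$$
Then $k_\eps'=V_\eps$, and $k_\eps\to k$ in $\Lloc2$ by Lemma \ref{primitives} and \eqref{h}. Hence \eqref{hyp} holds.

Define a bounded continuous function $u$ by $u(0)=1$ and $u(\pm y)=U_{\xi f_\pm}(y)$ for $y>0$, and put $v=u'+ku$. Away from $0$ we have $u''+k'u=0$, so $(u,v)$ satisfies \eqref{system} there. By Lemma \ref{bessel} and the choice of $\Psi$,
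$$v(0\pm)=\pm\big[\kappa^{-1}\Psi(\xi)-2\Lambda(\xi f_\pm)\big]=\Lambda(\xi f_+)-\Lambda(\xi f_-),$$
so $v$ extends continuously to $0$. By \eqref{system}, $u'$ and $v'$ are then locally integrable, and $u$ and $v$ are locally absolutely continuous on $\R$. Lemma \ref{gronwall} now provides the solutions required by Proposition \ref{criterion}.

It remains to compare $\Psi$ with the exponents in the theorem. If $\alpha\neq1$, then $\Psi(\xi)=|\sigma_\alpha\xi|^\alpha z_\alpha(\sigma_\alpha\xi)$, and (iii) is proved. If $\alpha=1$, then $\sigma_1=\frac\pi2\kappa(|f_+|+|f_-|)$, so that
$$|\sigma_1\xi|\,z_1(\sigma_1\xi)=\Psi(\xi)+i\xi d_0,\qquad\text{where}\quad d_0=\kappa(f_++f_-)\log(\kappa\pi^2/4).$$
Thus $(F^\eps_t-d_0t)_{t\geq0}\fd(\sigma_1S^{(1)}_t)_{t\geq0}$. By \eqref{centering}, both assertions of (iv) hold with $\xi_\eps=c_\eps+d_0$.
\end{proof}

\subsection{The diffusive and critical diffusive regimes}\label{diffusive}

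For $\alpha\geq2$, the measure $q_\eps^2(y)\dr y$ concentrates at the origin, as $p_\eps(y)\dr y$ does. The Gaussian exponent is the one for which their contributions cancel.

\begin{proof}[Proof of Theorem \ref{main}-(i)-(ii)]
\textit{Step 1.} We claim that, for every $y>0$,
\begin{equation}\label{mass}
\int_{-y}^yq_\eps^2=\frac{a_\eps^2}\eps\int_{-y/\eps}^{y/\eps}\Phi^2\longrightarrow\frac{\sigma_\alpha^2}{4\kappa}.
\end{equation}
Let $J(x)=\int_x^\infty z^{1/\alpha-2}\ell(z)^{-1}\dr z$. By \eqref{phi}, $\Phi(\pm x)^2/J(x)^2\to f_\pm^2$ as $x\to\infty$, and by \ref{K2}, $x^{2-2/\alpha}J(x)^2$ is slowly varying.

In case (i), $a_\eps^2/\eps=1$ and $J^2$ is integrable at infinity. The limit in \eqref{mass} is then $\int_\R\Phi^2<\infty$, which equals $\sigma_\alpha^2/(4\kappa)$ because $\Phi(\sca(x))=-\int_x^\infty fm$. In case (ii), $\eps/a_\eps^2=\rho_\eps=\int_1^{1/\eps}J^2$. The function $x\mapsto\int_1^xJ^2$ tends to infinity, and is slowly varying by \ref{K3}. The limit is therefore $f_+^2+f_-^2=\sigma_2^2/(4\kappa)$.

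By \eqref{mass}, $q_\eps$ is bounded in $\Lloc2$, and $\int_{\delta\leq|y|\leq R}q_\eps^2\to0$ for $0<\delta<R$. The Cauchy--Schwarz inequality gives $\limsup_{\eps\to0}\int_{-R}^R|q_\eps|\leq\sigma_\alpha\sqrt{\delta/(2\kappa)}$. As $\delta$ is arbitrary, $q_\eps\to0$ in $\Lloc1$.

\medskip\noindent
\textit{Step 2.} Fix $\xi\in\R$. With $V_\eps$ as in \eqref{ode}, we take
$$\Psi(\xi)=\tfrac12\sigma_\alpha^2\xi^2,\qquad j_\eps(y)=\int_1^y\big(2\Psi(\xi)p_\eps-4\xi^2q_\eps^2\big),\qquad k_\eps=2i\xi q_\eps+j_\eps .$$
The functions $2\Psi(\xi)p_\eps$ and $4\xi^2q_\eps^2$ are nonnegative, and for every $y>0$ their integrals over $[-y,y]$ have the same limit $\sigma_\alpha^2\xi^2/\kappa$. Hence $j_\eps$ is locally bounded uniformly in $\eps$, and $j_\eps(y)\to0$ for $y\neq0$. It follows that $j_\eps\to0$ in $\Lloc2$. By Step 1 and the Cauchy--Schwarz inequality,
$$k_\eps\to0\qquad\text{and}\qquad V_\eps-k_\eps'+k_\eps^2=4\xi^2q_\eps^2+k_\eps^2=j_\eps(4i\xi q_\eps+j_\eps)\to0\qquad\text{in }\Lloc1 .$$
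So Lemma \ref{gronwall} applies with $k=0$ and $(u,v)=(1,0)$, and Proposition \ref{criterion} gives $F^\eps\fd\sigma_\alpha W$.
\end{proof}

\section{Applications}\label{applications}

Both examples use the diffusion $\dr X_t=(1+|X_t|)^{3/4}\dr B_t$, a member of a family studied in \cite[Section 4]{Bet}. Here $\sca(x)=x$, $p(x)=(1+|x|)^{-3/2}$ and $\kappa=1/4$, and Assumption \ref{A3} holds for any $\lambda<1/2$.

\medskip\noindent
\textbf{A discontinuous function in the critical diffusive regime.} The function $f=\bm1_{(0,\infty)}-\frac12$ satisfies Assumption \ref{A2} with $\alpha=2$, $\ell\equiv1$ and $f_\pm=\pm\frac12$. We find $\rho_\eps=4|\log\eps|$ and $\sigma_2^2=\frac12$, so
$$\Big(\sqrt{\eps/|\log\eps|}\int_0^{t/\eps}\big(\bm1_{\{X_s>0\}}-\tfrac12\big)\dr s\Big)_{t\geq0}\fd(\sqrt2\,W_t)_{t\geq0}.$$
Since continuity is no longer required, occupation times such as those of \cite{KW,YY} fall directly under cases (i) and (ii).

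\medskip\noindent
\textbf{The centering when $f_++f_-=0$.} Let $a\in\R$ and $f(x)=(1+|x|)^{3/2}(x+a)/(1+x^2)$, so that $\phi(x)=(x+a)/(1+x^2)$. Assumption \ref{A2} holds with $\alpha=1$, $\ell\equiv1$ and $f_\pm=\pm1$. Then $S^{(1)}$ is the standard Cauchy process, $\sigma_1=\pi/4$, $d_0=0$ and $c_\eps\to\pi a/4$. Therefore
$$\Big(\eps\int_0^{t/\eps}f(X_s)\dr s\Big)_{t\geq0}\fd\Big(\frac\pi4\big(S^{(1)}_t+at\big)\Big)_{t\geq0}.$$
For $a\neq0$, the centering in Theorem \ref{main}-(iv) cannot be omitted, although $f_++f_-=0$.

\end{document}
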